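\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Sing}{\chi^i_{Sing}}

\begin{document}

\title{Irreducible and connected components of the singular locus for character varieties in reductive groups}
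\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected complex reductive group and let $\Gamma$ be a free group of rank $l\geq2$ or a closed orientable surface group of genus $g\geq2$. We determine the irreducible components of the singular locus of $\chi^i(\Gamma,G)$, the irreducible part of the character variety, with their dimensions and generic centralizers. For free groups we prove that this locus is always connected. For surface groups we prove that it is connected for each value of the Euler invariant, except possibly when all simple factors of $G$ have type $A$, $\pi_1([G,G])$ is elementary abelian of rank at least $3$, and the invariant is non-trivial. In that case we give a necessary and sufficient condition, and we show that connectedness can fail in every genus. This extends to all reductive groups the description obtained by Gu\'erin for $PSL(p,\C)$.
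\end{abstract}

\textbf{Keywords:} Character variety $\cdot$ Bad representations $\cdot$ Orbifold locus $\cdot$ Extended Dynkin diagram

\textbf{Mathematics Subject Classification} 14M35 $\cdot$ 20G20 $\cdot$ 14B05

\tableofcontents

\section{Introduction}

Let $G$ be a non-abelian connected complex reductive group. Write $\Gb=G/Z(G)$, let $\Gt$ be the simply connected cover of $[G,G]$, and put
$$Z:=Z(\Gt),\qquad C:=\Ker(\Gt\to G)=\pi_1([G,G])\subset Z.$$
A representation into $G$ is \textit{irreducible} if no proper parabolic subgroup contains its image. Equivalently, the Zariski closure of the image is reductive and its centralizer is finite modulo $Z(G)$ (see \cite{Sik}, Proposition 8 and Corollary 17). An irreducible representation is \textit{bad} if its centralizer is larger than $Z(G)$.

In the whole paper, $\Gamma$ is the free group $\F_l$ with $l\geq2$, or the group $\pi_1(\Sigma_g)$ of a closed oriented surface with $g\geq2$. We put $d:=l-1$ or $d:=2g-2$ accordingly. The conjugacy classes of irreducible representations form an orbifold $\chi^i(\Gamma,G)$, and the bad ones form its \textit{singular locus} $\Sing(\Gamma,G)$. For a surface group, lift the images of the standard generators to $\Gt$, modulo $Z(G)^\circ$, and evaluate the relator. This gives the \textit{Euler invariant} $z\in C$, which is locally constant. We write $\Sing(\Gamma,G)_z$ for the part of the singular locus with invariant $z$. For free groups, $z$ always stands for $1$.

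\bigskip

For $G=PSL(p,\C)$ with $p$ prime, Gu\'erin \cite{Gue1} classified the bad subgroups and deduced the irreducible components of the singular locus and their dimension. He proved that the locus is connected for $\F_l$, and that it has one connected component for each Euler invariant for $\pi_1(\Sigma_g)$. In \cite{Gue2} he classified the centralizers of irreducible subgroups of $PSL(n,\C)$.

For general $G$, Gu\'erin, Lawton and Ramras \cite{GLR} computed the codimension of the singular locus for free groups, and proved that $SL(n,\C)$ is the only simple group for which it is empty. For surface groups, Shu \cite{Shu1} covered it by loci attached to elliptic endoscopic data, following Frenkel and Witten \cite{FW}, and bounded their dimensions. By these works, the singular locus is also the set of algebraic singularities of $\chi^i(\Gamma,G)$. The points of the whole character variety with the largest stabilizers are described in \cite{Shu2}. Fixed points of tensorization by central characters are studied in \cite{NR} and \cite{BG}. To our knowledge, neither the irreducible nor the connected components of the singular locus were known for general $G$.

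\bigskip

For a subgroup $S$ of prime order of $\Gb$, let $G^S$ be the subgroup of $G$ fixed by $S$. Given $\phi:\Gamma\to\pi_0(G^S)$, let $G^S_\phi$ be the preimage of $\phi(\Gamma)$ in $G^S$, and let $\Hom_\phi(\Gamma,G^S)$ be the variety of lifts of $\phi$. We call $(S,\phi)$ \textit{primitive} if $Z_G(G^S_\phi)/Z(G)=S$. Section \ref{badsub} lists the primitive pairs. When $[G,G]$ is simple, either $S$ comes from a node of prime mark in the extended Dynkin diagram and $\phi$ is arbitrary, or $S$ comes from a subgroup of prime order of $C$ and $\phi\neq1$. In Section \ref{secirr}, we prove:

\begin{theorem}\label{thmirr}
Let $G$ be a connected reductive group.
\begin{enumerate}
\item Let $(S,\phi)$ be primitive and let $Y$ be a connected component of $\Hom_\phi(\Gamma,G^S)$. The classes of the elements of $Y$ which are irreducible in $G$ form an irreducible component of $\Sing(\Gamma,G)$. Its codimension in $\chi^i(\Gamma,G)$ is $d\cdot\dim(G/G^S)$, and its generic isotropy group is $S$.
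\item Every irreducible component comes from exactly one conjugacy class of such triples $(S,\phi,Y)$.
\item Let $(S,\phi)$ be primitive. For $\F_l$ there is one component $Y$. For $\pi_1(\Sigma_g)$ the components $Y$ are in bijection with the torsion subgroup of the group of coinvariants $\pi_1((G^S)^\circ)_\phi$, and every Euler invariant occurs.
\end{enumerate}
\end{theorem}

Corollary \ref{count} and Example \ref{exsurf} turn this into explicit numbers. Our main result is proved in Sections \ref{secA} and \ref{secother}.

\begin{theorem}\label{thmconn}
Let $G$ be a connected reductive group such that $[G,G]$ is not a direct product of special linear groups. Then $\Sing(\Gamma,G)_z$ is non-empty. It is connected unless the following three conditions all hold:
\begin{enumerate}
\item[(i)] $\Gamma$ is a surface group and $z\neq1$;
\item[(ii)] $\Gt=\prod_iSL(n_i,\C)$;
\item[(iii)] $C\cong(\Z/p)^m$ with $p$ prime and $m\geq3$.
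\end{enumerate}
\end{theorem}

The groups excluded by the hypothesis have no bad representations. In particular, for every simple group $G$ other than $SL(n,\C)$, the locus $\Sing(\F_l,G)$ is connected and $\Sing(\pi_1(\Sigma_g),G)$ has exactly $|\pi_1(G)|$ connected components.

One might expect connectedness without any exception, but this is false. Assume (i)--(iii), and let $V:=\Hom(\Gamma,\Z/p)$, with its intersection form $\lambda\cdot\mu$. An element $\kappa\in\Hom(\Gamma,C)$ has a coordinate $\kappa_i\in V$ in each factor such that $p\mid n_i$. Let $\mathcal G_z$ be the finite graph on $\Hom(\Gamma,C)-\{1\}$ in which $\kappa$ and $\kappa'$ are adjacent if
\begin{equation}\label{edge}
\kappa_i\cdot\kappa_i'\neq0\iff z_i\neq1
\end{equation}
for every $i$ such that $p\mid n_i$, $p^2\nmid n_i$, and $\kappa_i,\kappa_i'$ are linearly independent.

\begin{theorem}\label{thmexc}
Under conditions (i)--(iii), $\Sing(\Gamma,G)_z$ is connected if and only if $\mathcal G_z$ is connected. For every $g\geq2$, it is disconnected for a suitable $z$ and a suitable central quotient
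$$G=SL(p,\C)^{p^2+p+1}/(\Z/p)^3\quad(p\text{ odd}),\qquad G=SL(2,\C)^{31}/(\Z/2)^5.$$
\end{theorem}

The main tool, developed in Section \ref{secdisc}, is the family of representations into the normalizer of a maximal torus. For $PSL(p,\C)$ these exhaust the singular locus \cite{Gue1}. In general they do not, but they meet every irreducible component and provide most of the intersections that we need. We do not attempt to list the centralizers at non-generic points.

\section{Bad subgroups and elements of prime order}\label{badsub}

Fix a maximal torus $T$ of $\Gt$, with Lie algebra $\mathfrak t$, image $\Tb$ in $\Gb$, Weyl group $W$ and coroot lattice $\Lambda$. Write $\Exp(x)=\exp(2\pi\sqrt{-1}\,x)$, so that $T=\mathfrak t/\Lambda$. We will use Steinberg's theorem: the fixed subgroup of a semisimple automorphism of a simply connected semisimple group is connected (\cite{Ste}, Theorem 8.1).

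For a semisimple element $s\in\Gb$ with a lift $\tilde s\in\Gt$, define
$$H(s):=\{x\in\Gt\mid[x,\tilde s]\in Z\},\qquad \kappa_s:H(s)\to Z,\quad x\mapsto[x,\tilde s].$$
The map $\kappa_s$ is a morphism with kernel $H(s)^\circ$. It identifies $\pi_0(H(s))$ with a subgroup $A(s)$ of $Z$. The image in $G$ of $x\in\Gt$ is fixed by $s$ exactly when $[x,\tilde s]\in C$. Hence $\pi_0(G^s)=A(s)\cap C$.

For $s\in\Tb$, let $\Phi_s$ be the root system of $H(s)^\circ$ and $Q_s$ its coroot lattice, so that $\pi_1(H(s)^\circ)=\Lambda/Q_s$. If $w\in W$ fixes $s$, we put $\kappa_s(w):=w(\tilde s)\tilde s^{-1}$.

Let $\kappa:\Gamma\to A(s)$ be a morphism. We call $(s,\kappa)$ \textit{elliptic} if $\kappa(\Gamma)$ fixes no non-zero vector of $\Lie Z(H(s)^\circ)$. This condition is necessary for $\kappa_s^{-1}(\kappa(\Gamma))$ to contain an irreducible subgroup. It can be checked in each simple factor.

\bigskip

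Suppose that $\Gt$ is simple. We recall some standard facts (see \cite{Bon}). Let $\widetilde\Delta$ be the set of nodes of the extended Dynkin diagram, with marks $n_\beta$. The group $Z$ acts on $\widetilde\Delta$ through elements $u_\delta\in W$, $\delta\in Z$. This action is simply transitive on the nodes of mark $1$. Conjugacy classes of elements $s\in\Gb$ with $s^p=1$ correspond to $Z$-orbits of labellings by integers $m_\beta\geq0$ with $\sum n_\beta m_\beta=p$, where $\beta(s)=e^{2\pi\sqrt{-1}m_\beta/p}$. The nodes with $m_\beta=0$ form a basis of $\Phi_s$. The group $A(s)$ is the stabilizer of the labelling, and its elements are represented in $H(s)$ by lifts of the corresponding $u_\delta$.

The classification below is the prime order case of Bonnaf\'e's classification of quasi-isolated elements \cite{Bon}.

\begin{proposition}\label{classif}
Let $\Gt$ be simple and let $s$ have prime order $p$. Then $(s,\kappa)$ is elliptic if and only if the labelling of $s$ is the indicator function of a set $\Omega$ of one of the following kinds.
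\begin{enumerate}
\item[(I)] $\Omega$ is one node of mark $p$. Here $H(s)^\circ$ is semisimple and $\kappa$ is arbitrary.
\item[(II)] $\Omega$ is an orbit of nodes of mark $1$ under a subgroup of order $p$ of $Z$. Here $A(s)$ is that subgroup and $\kappa\neq1$.
\end{enumerate}
In both cases, the centralizer in $\Gb$ of the image of $\kappa_s^{-1}(\kappa(\Gamma))$ is $\langle s\rangle$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the support of the labelling. Evaluating roots identifies $\Lie Z(H(s)^\circ)$ with $\{y\in\C^\Omega\mid\sum n_\beta y_\beta=0\}$. So $(s,\kappa)$ is elliptic exactly when $\kappa(\Gamma)$ is transitive on $\Omega$. In that case $m_\beta$ and $n_\beta$ are constant on $\Omega$, and $m_\beta n_\beta|\Omega|=p$. The value $m_\beta=p$ gives $s=1$, which leaves (I) and (II).

An element $t$ of the centralizer commutes with $\Tb$, so it lies in $\Tb$. The numbers $\beta(t)$ equal $1$ outside $\Omega$, are constant on $\Omega$, and satisfy $\prod\beta(t)^{n_\beta}=1$. There are $p$ solutions, namely the powers of $s$.
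\end{proof}

In types $B_n$ ($n\geq3$), $C_n$ ($n\geq2$) and $D_n$ ($n\geq4$) we use the usual coordinates. The lattice $\Lambda$ is $\Z^n$ in type $C$, and the sublattice of vectors with even sum in types $B$ and $D$. Put
$$\tilde s_I:=\Exp\Big(\tfrac12\sum_{i\in I}e_i\Big),\quad \tilde s_k:=\tilde s_{\{1,\dots,k\}},\quad \tilde s_*:=\Exp\big(\tfrac14(1,\dots,1)\big),\quad \zeta:=\Exp(e_1)\in Z.$$
Outside type $A$, and up to automorphisms, Proposition \ref{classif} gives the following list. In exceptional types we name $s$ by $\Phi_s$.
$$\begin{array}{c|l|l|l}
&\text{(I), }A(s)=1&\text{(I), }A(s)\neq1&\text{(II)}\\\hline
B_n&&s_k,\ 2\leq k\leq n&s_1\\
C_n&s_k,\ 1\leq k<n/2&s_{n/2}\ (n\text{ even})&s_*\\
D_n&&s_k,\ 2\leq k\leq n/2&s_1;\ s_*\ (n\text{ even})\\
G_2&2A_1,\ A_2&&\\
F_4&B_4,\ C_3A_1,\ 2A_2&&\\
E_6&A_5A_1&3A_2&D_4\\
E_7&D_6A_1,\ A_5A_2&A_7&E_6\\
E_8&D_8,\ E_7A_1,\ A_8,\ E_6A_2,\ 2A_4&&
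\end{array}$$
In type $D_n$, we have $A(s_k)=\langle\zeta\rangle$ for $k<n/2$ and $A(s_{n/2})=Z\cong(\Z/2)^2$. Every other non-trivial $A(s)$ has prime order. For $SL(n,\C)$ there is one class for each prime $p\mid n$. It is of kind (II), and $\tilde s$ has $p$ eigenspaces of dimension $n/p$.

\bigskip

Now let $G$ be arbitrary and $\Gt=\prod G_i$ with $G_i$ simple. Let $s=(s^{(i)})$ generate $S$, and identify $\phi$ with $\kappa=(\kappa_i):\Gamma\to A(s)\cap C$. A primitive pair is elliptic, since otherwise a non-central torus centralizes $G^S_\phi$. For an elliptic pair, Proposition \ref{classif} gives
\begin{equation}\label{gencent}
Z_G(G^S_\phi)/Z(G)=\big\{\big((s^{(i)})^{k_i}\big)_i\ \big|\ (\kappa_i^{k_i})_i\text{ takes its values in }C\big\}.
\end{equation}
So the primitive pairs are the elliptic pairs for which this group has order $p$. When $\Gt$ is simple, every elliptic pair is primitive.

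\section{The representation variety into a disconnected group}\label{secdisc}

Let $\F$ be the free group on the standard generators of $\Gamma$. Put $R=\prod[a_i,b_i]$ in the surface case and $R=1$ in the free case. Let $H$ be a reductive group with $\pi_0(H)$ abelian, let $z\in H^\circ$ be central in $H$, and let $\phi:\Gamma\to\pi_0(H)$. The variety of \textit{$z$-twisted representations} over $\phi$ is
$$\Rep_z(H,\phi):=\{\rho\in\Hom(\F,H)\mid\rho\text{ lifts }\phi,\ \rho(R)=z\}.$$
For connected semisimple $H$, the count of components below goes back to Li \cite{Li}. Coinvariants of $\pi_1$ play the same role for moduli of bundles in \cite{Hei}.

\begin{proposition}\label{torsor}
The connected components of $\Rep_z(H,\phi)$ are irreducible. For a free group there is exactly one. For a surface group, a base point $\rho_0\in\Rep_z(H,\phi)$ determines a bijection $o$ from the set of components to the torsion subgroup of $\pi_1(H^\circ)_\phi$. This bijection is compatible with inclusions of such groups $H$ containing $\rho_0(\F)$.
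\end{proposition}

\begin{proof}
In the free case the variety is a product of cosets of $H^\circ$. In the surface case, $\Gamma$ acts on $H^\circ$ by conjugation through $\rho_0$. It therefore acts on the universal cover $\widehat H=H'\times\mathfrak z$, where $H'$ is simply connected semisimple and $\mathfrak z=\Lie Z(H^\circ)$. Let $M:=\Ker(\widehat H\to H^\circ)=\pi_1(H^\circ)$.

The lifts of $\phi$ to $\F$ are the products $u\rho_0$ with $u\in Z^1(\F,H^\circ)$. Lift $u$ to $\hat u\in Z^1(\F,\widehat H)\cong\widehat H^{2g}$. Then $u\rho_0\in\Rep_z(H,\phi)$ if and only if $\hat u(R)\in M$. A cocycle $v$ with values in $M$ or in $\mathfrak z$ satisfies
\begin{equation}\label{fox}
v(R)=\sum_i(1-b_i)v(a_i)+(a_i-1)v(b_i).
\end{equation}
So, as the lift varies, $\hat u(R)$ runs through exactly one class of $M_\phi$. We call this class $o(u\rho_0)$. The map $o$ is locally constant and compatible with inclusions.

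For $c=(c',c'')\in M\subset Z(H')\times\mathfrak z$, the fiber of $o$ over the class of $c$ is the holomorphic image of
$$\{v\in Z^1(\F,H')\mid v(R)=c'\}\times\{v\in Z^1(\F,\mathfrak z)\mid v(R)=c''\}.$$
The first factor is non-empty and irreducible by Lemma \ref{pointcount} in the appendix. The second is empty or an affine space. By (\ref{fox}), it is non-empty exactly when $c''$ vanishes in $\mathfrak z_\phi=M_\phi\otimes\C$, that is, when the class of $c$ is torsion.
\end{proof}

Call a morphism $\psi:\Gamma\to W$ \textit{elliptic} if its image is abelian and fixes no non-zero vector of $\mathfrak t$. Let $N_\psi$ be the preimage of $\psi(\Gamma)$ in the normalizer of $T$, and put $\Rep_z(\psi):=\Rep_z(N_\psi,\psi)$ for $z\in Z$. Every element of $\Rep_z(\psi)$ commutes with the fixed subgroup $T^\psi$. If $\psi(\Gamma)=\langle w\rangle$, then $|T^\psi|=|\Tb^\psi|=\det(1-w)$.

\begin{proposition}\label{toral}
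Let $\psi$ be elliptic.
\begin{enumerate}
\item $\Rep_z(\psi)$ is non-empty, and each of its components contains a representation which is irreducible in $\Gt$.
\item If $\psi$ fixes $s\in\Tb$, each component of $\Rep_z(H(s),\kappa_s\circ\psi)$ contains an irreducible element of $\Rep_z(\psi)$.
\item If $\psi$ fixes $\tilde s,\tilde t\in T$ and $Q_s+Q_t=\Lambda$, then each component of $\Rep_z(H(s),1)$ shares an irreducible representation with each component of $\Rep_z(H(t),1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Choose any lift of $\psi$ to $\F$. In the surface case it sends $R$ into $T$. By (\ref{fox}) and ellipticity, the map $Z^1(\F,T)\to T$, $u\mapsto u(R)$ is onto. So the lift can be corrected to send $R$ to $z$.

Let $\rho\in\Rep_z(\psi)$ and $K:=\Ker\psi$. Restriction identifies $H^1(\Gamma,\mathfrak t)$ with the space of $\psi(\Gamma)$-equivariant linear maps $H_1(K,\C)\to\mathfrak t$. By the Chevalley--Weil formula, $H_1(K,\C)$ contains $d\geq1$ copies of the regular representation of $\psi(\Gamma)$. So there are $v\in Z^1(\Gamma,\mathfrak t)$ and $\gamma\in K$ such that no root vanishes on $v(\gamma)$.

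The representations $\rho_\tau:=\Exp(\tau v)\rho$, $\tau\in\C$, lie in the component of $\rho$. For generic $\tau$, no root is trivial on $\rho_\tau(\gamma)\in T$, where $\gamma$ is lifted to $\F$. The vectors of $\Lie\Gt$ fixed by $\rho_\tau$ then lie in $\mathfrak t^\psi=0$. Closed subgroups of $N_\psi$ are reductive, so $\rho_\tau$ is irreducible.

2 and 3. Take a base point in $\Rep_z(\psi)$. The group $\Lambda_\psi$ is finite. It surjects onto $(\Lambda/Q_s)_{\kappa_s\circ\psi}$ in case 2, and onto $\Lambda/Q_s\times\Lambda/Q_t$ in case 3. We conclude by Proposition \ref{torsor} and part 1.
\end{proof}

It remains to produce elliptic morphisms. The second assertion below will be needed in Section \ref{secother}.

\begin{proposition}\label{weyl}
Let $\Gt$ be simple and let $(s,\kappa)$ be elliptic, with $s\in\Tb$ trivial or of prime order. There is an elliptic $\psi$ which fixes $s$ and satisfies $\kappa_s\circ\psi=\kappa$. If $\kappa\neq1$ and the type is not $A$, one can also require $T^\psi\neq Z$, except possibly in two cases:
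\begin{enumerate}
\item[(E1)] the type is $C_2$ and $s$ is conjugate to $s_1$;
\item[(E2)] the type is $D_4$, $\Gamma=\F_2$ and $\kappa(\Gamma)=Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\kappa=1$, then $H(s)^\circ$ is semisimple. Map $\Gamma$ onto the group generated by a Coxeter element of $H(s)^\circ$. From now on $\kappa\neq1$.

\textit{Type $A$.} Let $\Gt=SL(n,\C)$. Choose an abelian quotient $E$ of $\Gamma$ of order $n$ through which $\kappa$ factors. The regular action of $E$ gives an elliptic $\psi:\Gamma\to S_n$. For each character $\lambda$ of $E$, the class $s_\lambda$ of $\mathrm{diag}(\lambda(e)^{-1})_{e\in E}$ is fixed by $\psi$, and $\kappa_{s_\lambda}\circ\psi=\lambda$. By Proposition \ref{classif}, $s_\kappa$ is conjugate to $s$.

In the other types we exhibit an abelian group $E\subset W$ which fixes $s$ and satisfies $\mathfrak t^E=0$ and $\kappa_s(E)=\kappa(\Gamma)$. Its number of generators will not exceed the rank of $\Gamma^{Ab}$. Gasch\"utz's lemma on lifting generators then gives a surjection $\psi:\Gamma\to E$ which lifts $\kappa$. We may apply automorphisms of $\Gt$ to $(s,\kappa)$.

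\textit{The element $s_*$ in types $C_n$ and $D_n$, and both elements in type $E_7$.} Here $-1\in W$, and $\kappa_s(-1)=\tilde s^{-2}$ generates $A(s)$. In type $E_7$ this is because the fundamental coweights $\varpi_2^\vee$ and $\varpi_7^\vee$, in Bourbaki's numbering, are not in $\Lambda$. Take $E=\langle-1\rangle$. Then $|T^E|=2^{\dim T}>|Z|$.

\textit{The element $s_k$ in types $B_n$ and $D_n$ with $\kappa(\Gamma)=\langle\zeta\rangle$, except $s_2$ in $D_4$.} A \textit{negative cycle} on a block $\{j_1,\dots,j_r\}$ is the signed permutation $e_{j_1}\mapsto\dots\mapsto e_{j_r}\mapsto-e_{j_1}$. Let $w$ be the product of negative cycles on the $b$ blocks of a partition of $\{1,\dots,n\}$. Then $\det(1-w)=2^b$, and
\begin{equation}\label{neg}
w(\tilde s_I)=\zeta^{j}\tilde s_I\quad\text{if $I$ is a union of $j$ blocks.}
\end{equation}
In type $B_n$ with $k<n$, take as blocks $\{1,\dots,k\}$ and its complement. In type $B_n$ with $k=n$, take any three blocks. In type $D_n$ we have $n-k\geq3$, and we take $\{1,\dots,k\}$ and three other blocks. In each case $E=\langle w\rangle$ works, and $2^b>|Z|$.

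\textit{The element $s_m$ in types $C_{2m}$ and $D_{2m}$, $m\geq2$.} Let $u$ exchange $e_i$ and $e_{m+i}$ for all $i\leq m$. Then $\kappa_s(u)\notin\langle\zeta\rangle$. Let $y$ be the product of negative cycles on $b\geq2$ blocks partitioning $\{1,\dots,m\}$, and put $w:=y\cdot uyu^{-1}$. The group $E=\langle u,w\rangle$ is abelian, fixes no non-zero vector, and $\kappa_s(w)=\zeta^b$. If $J$ is a block, then $E$ fixes the non-central element $\tilde s_{J\cup u(J)}$ by (\ref{neg}).

The choice $b=2$ settles type $C$. Up to a diagram automorphism, it also settles the remaining cases of type $D$ with $|\kappa(\Gamma)|=2$; for $D_4$ we use triality. The choice $b=3$ settles $\kappa(\Gamma)=Z$ in type $D_{2m}$ with $m\geq3$.

Now take $s_2$ in $D_4$ with $\kappa(\Gamma)=Z$. Let $v$ change the signs of $e_1$ and $e_3$, so that $\kappa_s(v)=\zeta$. If $\Gamma\neq\F_2$, take $E=\langle u,v,-1\rangle$, which fixes $\tilde s_{\{1,3\}}$. In case (E2), take $E=\langle u',v\rangle$, where $u'$ is the product of the negative cycles on $\{1,3\}$ and $\{2,4\}$. In case (E1), take the group generated by the negative cycle on $\{1,2\}$.

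\textit{Type $E_6$, $\Phi_s=3A_2$.} Let $u=u_\delta$ for a generator $\delta$ of $Z$. It has order $3$ and permutes the three factors cyclically. Let $y$ be a Coxeter element of one factor, and put $w:=y\cdot uyu^{-1}\cdot u^2yu^{-2}$. Then $E=\langle u,w\rangle$ is abelian and fixes no non-zero vector.

Let $\nu\in\mathfrak t$ take the value $1/3$ on each simple root of $\Phi_s$. It is fixed by $u$. A computation in $A_2$ shows that $(1-w)\nu$ lies in the coweight lattice $P_s$ of $\Phi_s$. The $u$-fixed vectors of $P_s/Q_s\cong(\Z/3)^3$ form a line, which is the only $u$-stable line. It therefore equals $\Lambda/Q_s$, and $(1-w)\nu\in\Lambda$. So $\Exp(\nu)$ is a non-central element of $T^E$.

\textit{Type $E_6$, $\Phi_s=D_4$.} Keep the same $w$. We have $1+w+w^2=0$, so $\Tb^w$ has exponent $3$ and order $27$. The image of $T^w$ in it has order $9$. Hence there is $t\in\Tb^w$ with $\kappa_t(w)\neq1$, and $t$ belongs to an elliptic pair. If $\Phi_t$ were $3A_2$, then $w$ would permute its factors cyclically and would have trace $0$. But $\tr w=-3$. So $t$ is conjugate to $s$, and a conjugate of $E=\langle w\rangle$ works, with $|T^E|=27$.
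\end{proof}

Applying Propositions \ref{toral} and \ref{weyl} in each simple factor, we obtain:

\begin{corollary}\label{exist}
Let $(s,\kappa)$ be elliptic, with $s\in\Gb$ trivial or of prime order. Then $\Rep_z(H(s),\kappa)$ is non-empty, and each of its components contains an irreducible representation.
\end{corollary}

\section{The irreducible components of the singular locus}\label{secirr}

The set $\Hom^i(\Gamma,G)$ of irreducible representations is smooth, with tangent spaces $Z^1(\Gamma,\g)$ (see \cite{Sik}). The group $\Gb$ acts properly on it (\cite{JM}, Proposition 1.1). Let $\rho$ be a point with stabilizer $F$. By the slice theorem, a neighborhood of its orbit is $\Gb\times_FU$, where $U$ is an $F$-invariant ball in $H^1(\Gamma,\g)$.

For a subgroup $E$ of $F$, write $\g=\g^E\oplus\mathfrak m$ with $\mathfrak m$ stable under $E$. The $\Gamma$-module $\mathfrak m$ is self-dual and has no invariant vector, so $H^0(\Gamma,\mathfrak m)=H^2(\Gamma,\mathfrak m)=0$. The Euler characteristic then gives
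\begin{equation}\label{codim}
\codim_UU^E=\dim H^1(\Gamma,\mathfrak m)=d\cdot\dim(\g/\g^E).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmirr}]
Let $S=\langle s\rangle$ have prime order, let $\phi=\kappa$ be such that $(s,\kappa)$ is elliptic, and let $Y$ be a component of $\Hom_\phi(\Gamma,G^S)$. Multiplication defines a surjection
$$\bigsqcup_{z}\Rep_z(H(s),\kappa)\times\Hom(\Gamma,Z(G)^\circ)\longrightarrow\Hom_\phi(\Gamma,G^S),$$
where $z$ runs over $C$ in the surface case. By Corollary \ref{exist}, every Euler invariant occurs and $Y^i:=Y\cap\Hom^i(\Gamma,G)$ is non-empty. Part 3 now follows from Proposition \ref{torsor}. That proposition also shows that $Y^i$ is irreducible. So is its image $B(S,Y)$ in $\chi^i(\Gamma,G)$.

There are finitely many sets $B(S,Y)$. They cover the singular locus, because every non-trivial finite group has a subgroup of prime order.

Consider a chart $U/F$ centered at $[\rho]$. For $S'\subset F$, the set $U^{S'}$ is connected, so it lies in a single component $Y'$ of $\Hom(\Gamma,G^{S'})$. In this chart, $B(S,Y)$ is therefore the image of the union of those $U^{S'}$ for which $(S',Y')$ is conjugate to $(S,Y)$. So the constructible set $B(S,Y)$ is closed. Its codimension is given by (\ref{codim}).

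Choose $\rho\in Y^i$ with a stabilizer $F$ of minimal order; such points form a dense open subset. The points of $U^S$ lie in $Y^i$ and their stabilizers are contained in $F$. Thus $U^S=U^F$, and $\g^S=\g^F$ by (\ref{codim}). So $F$ fixes $(G^S)^\circ\rho(\Gamma)=G^S_\phi$ pointwise. It follows that
$$F=Z_G(G^S_\phi)/Z(G).$$

Suppose that $(S,\phi)$ is primitive and that $B(S,Y)\subset B(S',Y')$. The stabilizer $F=S$ has only one subgroup of prime order, so $(S',Y')$ is conjugate to $(S,Y)$. Hence $B(S,Y)$ is an irreducible component, and it determines the class of $(S,\phi,Y)$.

Suppose that $(S,\phi)$ is not primitive. By (\ref{gencent}), $F$ is a $\Z/p$-subspace of dimension at least $2$ of $\prod\langle s^{(i)}\rangle$. It contains an element $s'\neq1$ which is trivial in some factor where $s$ is not, so $\g^{s'}\supsetneq\g^s$. Since $s'$ fixes $G^S_\phi$, the set $B(S,Y)$ lies in a set $B(\langle s'\rangle,Y')$ of larger dimension. It is therefore not a component.
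\end{proof}

\begin{corollary}\label{count}
Let $[G,G]$ be simple. The number of irreducible components of $\Sing(\F_l,G)$ is
$$\sum_\alpha\Big(1+\frac{|C_\alpha|^l-1}{n_\alpha-1}\Big)+\sum_{C'}\frac{|C'|^l-1}{|C'|-1}.$$
Here $\alpha$ runs over the nodes of prime mark modulo $Z$, $C_\alpha$ is the stabilizer of $\alpha$ in $C$, and $C'$ runs over the subgroups of prime order of $C$.
\end{corollary}

\begin{proof}
We count the classes of elliptic pairs $(s,\kappa)$ with $\kappa(\Gamma)\subset C$, modulo $(s,\kappa)\sim(s^j,\kappa^j)$ for $0<j<p$. Conjugation does not change $\kappa$, which has central values. Moreover $s^j$ is conjugate to $s$, because for odd $p$ the classes in our list are distinguished by $\Phi_s$. So each class of $s$ contributes its admissible $\kappa$ up to powers.
\end{proof}

\begin{example}\label{exsurf}
Let $G=PSL(n,\C)$ and let $S$ have order $p\mid n$. Then $\pi_1((G^S)^\circ)=\Z^p/\Z(\frac np,\dots,\frac np)$, with coinvariants $\Z/n$. So there is one $Y$ for each Euler invariant. If $r$ is the rank of $\Gamma^{Ab}$, then for each prime $p\mid n$ the locus $\Sing(\Gamma,G)_z$ has $\frac{p^r-1}{p-1}$ irreducible components of codimension $dn^2(1-\frac1p)$, and it has no others. For $n=p$ this agrees with \cite{Gue1}.

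For $G_2$, $F_4$ and $E_8$, free groups give $2$, $3$ and $5$ components. Surface groups give $3$, $5$ and $10$, in every genus. Indeed, $\Lambda/Q_s$ is trivial for $A_2\subset G_2$ and $B_4\subset F_4$, and has order $p$ otherwise. The normalizer of $S$ is transitive on its non-zero elements. For $p=3$ this follows from $-1\in W$. For $p=5$, the group $\Lambda/Q_s$ is dual to $S$, whose generators are all conjugate.
\end{example}

To study connectedness we pass to $\Gt$. Let $X_z$ be the space of conjugacy classes of irreducible $z$-twisted representations into $\Gt$. It is the product of the spaces $X_{z_i}$ of the simple factors, and it is connected by Proposition \ref{torsor}.

For $(s,\kappa)$ as in Corollary \ref{exist}, a \textit{branch of type $(s,\kappa)$} is the image in $X_z$ of the irreducible part of a component of $\Rep_z(H(s),\kappa)$. Branches are non-empty and connected, and they are products of branches of the simple factors. Let $\mathcal S_z$ be the union of the branches with $s$ of prime order and $\kappa(\Gamma)\subset C$. Then $\Sing(\Gamma,G)_z$ is the continuous image of $\mathcal S_z\times\Hom(\Gamma,Z(G)^\circ)$, and the second factor is a torus. So $\Sing(\Gamma,G)_z$ is connected whenever $\mathcal S_z$ is.

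\section{The intersection pattern in type $A$}\label{secA}

First let $\Gt=SL(n,\C)$, so that $Z=\mu_n$. For $\lambda\in\Hom(\Gamma,\mu_n)$, let $\Fix(\lambda)\subset X_z$ be the set of $[\rho]$ such that $\lambda\rho$ is conjugate to $\rho$. By Schur's lemma the conjugating element of $\Gb$ is unique, and it has the same order as $\lambda$. If this order is a prime $p$, then $\Fix(\lambda)$ is the union of the branches of type $(s,\lambda)$, where $s$ is the element of order $p$ in Proposition \ref{classif}. We also have $\Fix(1)=X_z$. We identify $\mu_p$ with $\Z/p$ through $\xi=e^{2\pi\sqrt{-1}/p}$.

For $n=p$, the first part of the next lemma is contained in \cite{Gue1}. The second part uses the action of characters on the components of a Prym variety, an idea of Narasimhan and Ramanan \cite{NR}.

\begin{lemma}\label{interA}
Let $\lambda,\lambda'\in\Hom(\Gamma,\mu_n)$ have prime orders $p,p'$ and generate different subgroups.
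\begin{enumerate}
\item Suppose that $\Gamma$ is a surface group, $p=p'$ and $p^2\nmid n$. Then $\Fix(\lambda)$ meets $\Fix(\lambda')$ exactly when the conditions ``$\lambda\cdot\lambda'\neq0$'' and ``$p$ divides the order of $z$'' are both true or both false. In all other cases they meet.
\item If they meet, every branch of $\Fix(\lambda)$ meets every branch of $\Fix(\lambda')$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $pp'\mid n$, then $\lambda$ and $\lambda'$ factor through an abelian quotient of $\Gamma$ of order $n$. Let $\psi$ be its regular action, as in the proof of Proposition \ref{weyl}. The irreducible elements of $\Rep_z(\psi)$ lie in both sets.

Otherwise $p=p'$ and $n=pm$ with $p\nmid m$, so that $\mu_n=\mu_p\times\mu_m$. Choose $P,P'\in SL(p,\C)$ with $[P,P']=\xi$. For $0<j<p$, define $h:\F\to SL(p,\C)$ on the generators by $h(\gamma)=P^{\lambda(\gamma)}P'^{\,j\lambda'(\gamma)}$, using integer representatives. In the surface case, $h(R)=\xi^{j\lambda\cdot\lambda'}$.

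Let $\sigma:\F\to SL(m,\C)$ be a twisted representation with Zariski dense image. In the surface case its twist can be any element of $\mu_m$ (Lemma \ref{dense} below). The restriction of $h\otimes\sigma$ to $\Ker\lambda\cap\Ker\lambda'$ spans $1\otimes M_m(\C)$. So $h\otimes\sigma$ spans $M_n(\C)$ and is irreducible. It lies in both fixed sets. This proves all the existence statements.

Conversely, let $[\rho]$ lie in both sets, with conjugating matrices $P,P'\in GL(n,\C)$. By Schur's lemma, $P^p$, $P'^p$ and $[P,P']$ are scalars. If $P$ and $P'$ commuted, $\Gamma$ would permute their joint eigenspaces through a free action of $(\Z/p)^2$. This would give $p^2\mid n$. So $[P,P']$ is a primitive $p$-th root of unity, and $P,P'$ generate a subalgebra $M_p(\C)\otimes1$.

For each generator $\gamma$, some monomial $h(\gamma)$ in $P,P'$ has the same commutators with $P$ and $P'$ as $\rho(\gamma)$. Its exponents are obtained from $(\lambda(\gamma),\lambda'(\gamma))$ by a fixed invertible linear map over $\Z/p$. Thus $\rho=h\otimes\sigma$, where $h(R)=\xi^{j\lambda\cdot\lambda'}$ with $j\neq0$. The scalar $\sigma(R)$ has determinant $1$, so it lies in $\mu_m$. This gives the stated condition.

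2. For a free group each set is a single branch. For a surface group, write $n=pm$. The determinants on the $p$ eigenspaces of $\tilde s$ identify $\pi_1(H(s)^\circ)$ with $M=\{x\in\Z^{\Z/p}\mid\sum x_j=0\}$. An element $\gamma$ shifts the indices by $\pm\lambda(\gamma)$, and $x\mapsto\sum jx_j$ identifies $M_\lambda$ with $\Z/p$.

Let $\eta\in\Hom(\Gamma,\mu_n)$ and write $\eta^m=\xi^\varepsilon$ with $\varepsilon:\Gamma\to\Z$. We compute $o(\eta\rho)$ with base point $\rho$. On the generators, the cocycle $\eta$ has a lift whose $\mathfrak z$-component is $\varepsilon(\gamma)\varpi$, where $\varpi=\frac1p(1,\dots,1)-e_0$. The class of $(\gamma-1)\varpi$ in $M_\lambda$ is $\mp\lambda(\gamma)$. So (\ref{fox}) gives $o(\eta\rho)=\pm\lambda\cdot\eta^{n/p}$.

The map $\eta\mapsto(\lambda\cdot\eta^{n/p},\lambda'\cdot\eta^{n/p'})$ is onto $\Z/p\times\Z/p'$, because $\langle\lambda\rangle\neq\langle\lambda'\rangle$. If $[\rho]$ lies in the intersection, the points $[\eta\rho]$ therefore realize every pair of branches.
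\end{proof}

\begin{lemma}\label{dense}
Let $L$ be a connected semisimple group and let $z\in Z(L)$, with $z=1$ in the free case. There is a $z$-twisted representation into $L$ with Zariski dense image.
\end{lemma}

\begin{proof}
Two suitable elements generate a dense subgroup of $L$ \cite{Kur}. Use them for the first two generators. Every element of $L$ is a commutator \cite{PW}, so in the surface case we can solve $[\rho(a_2),\rho(b_2)]=[\rho(a_1),\rho(b_1)]^{-1}z$. Send the other generators to $1$.
\end{proof}

Now let $\Gt=\prod SL(n_i,\C)$ and $C\neq1$. Then $\mathcal S_z$ is the union of the non-empty sets $\Fix(\kappa):=\prod\Fix(\kappa_i)$, for $\kappa\in\Hom(\Gamma,C)$ of prime order. Let $\mathcal G_z$ be the graph on these $\kappa$ in which two vertices are adjacent when their fixed sets meet. If $\Gamma$ is a surface group and $C$ is an elementary abelian $p$-group, Lemma \ref{interA} shows that adjacency is given by (\ref{edge}). So this extends the definition given in the introduction.

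\begin{proposition}\label{graph}
$\Sing(\Gamma,G)_z$ is connected if and only if $\mathcal G_z$ is connected.
\end{proposition}

\begin{proof}
Membership in $\Fix(\kappa)$ depends only on the induced representation into $\Gb$. Hence the corresponding subsets of $\Sing(\Gamma,G)_z$ also have intersection graph $\mathcal G_z$. They are closed, being finite unions of sets $B(S,Y)$. So the condition is necessary.

Suppose that $\mathcal G_z$ is connected. If $\kappa$ and $\kappa'$ are adjacent, every branch over $\kappa$ meets a branch over $\kappa'$. To see this, keep the $i$-th factor when $\langle\kappa_i\rangle=\langle\kappa_i'\rangle$, and choose it arbitrarily otherwise, using Lemma \ref{interA}. It remains to connect two branches $Y,Y^*$ over the same $\kappa$. We may assume that they differ in a single factor $i$, so that $\kappa_i\neq1$.

Take $c\in\kappa(\Gamma)$ with $c_i\neq1$. Among the surjections $\Gamma\to\langle c\rangle$ there is a vertex $\kappa'$ with $\langle\kappa_i'\rangle\neq\langle\kappa_i\rangle$. Follow a path from $\kappa$ to $\kappa'$, and stop at the first vertex where this subgroup changes. Lift the path to a chain of intersecting branches starting at $Y$. In all of them but the last, replace the $i$-th factor by that of $Y^*$. By Lemma \ref{interA}, this is again a chain of intersecting branches. It starts at $Y^*$ and has the same end. So $\mathcal S_z$ is connected.
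\end{proof}

\begin{proof}[Proof of Theorem \ref{thmconn} when all factors have type $A$]
We show that $\mathcal G_z$ is connected. For a free group it is complete by Lemma \ref{interA}. Let $\Gamma$ be a surface group. Vertices of different orders are adjacent, so we may assume that $C$ is a $p$-group. For $\lambda\in V=\Hom(\Gamma,\Z/p)$ and $c\in C$ of order $p$, write $\lambda\otimes c$ for $\gamma\mapsto c^{\lambda(\gamma)}$.

If $C$ is not elementary, choose $c$ of order $p$ which is a $p$-th power in $C$. Then $c_i=1$ whenever $p^2\nmid n_i$. So a vertex $\lambda\otimes c$ is adjacent to all others. Assume now that $C$ is elementary, so that the vertices are the non-zero elements of $V\otimes C$.

Suppose that $z=1$. Given $\kappa$, choose a non-degenerate plane $\Pi\subset V$ whose orthogonal projection $q$ satisfies $(q\otimes1)\kappa\neq0$. Since $\lambda\cdot q\lambda=0$ for all $\lambda$, the vertex $\kappa$ is adjacent to $(q\otimes1)\kappa$. This vertex is in turn adjacent to $\mu\otimes c$ for $0\neq\mu\in\Pi^\perp$. Any two vertices $\mu\otimes c$ and $\mu'\otimes c'$ are adjacent to $\nu\otimes c$, where $\nu\neq0$ is orthogonal to $\mu$ and $\mu'$. Such a $\nu$ exists because $\dim V\geq4$.

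Suppose that $z\neq1$ and that $C$ has rank at most $2$. Write $\kappa=\lambda\otimes c+\mu\otimes z$, where $C=\langle c,z\rangle$. We claim that $\kappa$ is adjacent to some $\nu\otimes z$. Only the factors with $z_i\neq1$ impose a condition, and in these $\kappa_i=x\lambda+t\mu$ with $t\neq0$. If $\lambda$ and $\mu$ are independent, take $\nu$ with $\lambda\cdot\nu=0$ and $\mu\cdot\nu\neq0$. If they span a line, take $\nu$ not orthogonal to it. This proves the claim. Finally, $\nu\otimes z$ and $\nu'\otimes z$ are both adjacent to $\nu''\otimes z$ when $\nu''$ is orthogonal to neither $\nu$ nor $\nu'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexc}]
The criterion is Proposition \ref{graph}. For the examples, put $k=2$ if $p$ is odd and $k=4$ if $p=2$. Let $C=(\Z/p)^k\times\Z/p$ and $z=(0,1)$. Choose a non-zero linear form $f=(x,t)$ on each line of the dual space $C^*$. These forms embed $C$ in the center of a product of $\frac{p^{k+1}-1}{p-1}$ copies of $SL(p,\C)$. Let $G$ be the quotient.

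A vertex is a non-zero linear map $C^*\to V$, and the coordinate of $z$ at $f$ is $t$. Condition (\ref{edge}) does not depend on the scaling of $f$. Let $\kappa(x,t)=L(x)$, where $L:(\Z/p)^k\to V$ is injective, with isotropic image if $p$ is odd. Such an $L$ exists for all $g\geq2$.

Let $\kappa'(x,t)=L'(x)+t\nu$ be adjacent to $\kappa$. The forms with $t=0$ give $L(x)\cdot L'(x)=0$ for all $x$. Hence $\kappa(f)\cdot\kappa'(f)=t\,L(x)\cdot\nu$. Put $K:=\{x\mid L(x)\cdot\nu=0\}$, which has dimension at least $k-1$. Adjacency forces
\begin{equation}\label{dep}
L'(x)+t\nu\in(\Z/p)L(x)\qquad\text{for all }x\in K-\{0\},\ t\neq0.
\end{equation}

We show that $\nu=0$. If $p$ is odd, taking $t=\pm1$ gives $\nu\in(\Z/p)L(x)$ for every non-zero $x\in K$. So $\nu$ lies in the isotropic image of $L$, and $K$ is the whole plane. Then $\nu$ lies on two different lines, so $\nu=0$.

If $p=2$ and $\nu\neq0$, then (\ref{dep}) writes $K-\{0\}$ as the disjoint union of $\{x\in K\mid L'x=\nu\}$ and $\{x\in K\mid(L+L')x=\nu\}$. Each of these sets is empty or has a power of $2$ as its cardinality. This is impossible, since $|K|-1$ is $7$ or $15$.

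So $\nu=0$ and $K=(\Z/p)^k$. By (\ref{dep}), $L'$ is a multiple of $L$. The non-zero multiples of $\kappa$ thus form a connected component of $\mathcal G_z$, and there are other vertices.
\end{proof}

\section{The intersection pattern in the other types}\label{secother}

Let $\mathcal S^0_z\subset\mathcal S_z$ be the set of classes whose centralizer in $\Gt$ is larger than $Z$. It is the union of the branches of type $(s,1)$ with $s$ of prime order. We first show that it is connected, and then attach the other branches to it. When $\Gt$ is simple, the pair $(s,1)$ is elliptic exactly when $s$ is of kind (I).

\begin{lemma}\label{selflink}
Let $\Gt$ be simple and let $s\in\Tb$ be of kind (I). All the branches of type $(s,1)$ lie in one connected component of $\mathcal S_z^0$.
\end{lemma}

\begin{proof}
The order of $\Lambda/Q_s$ is the comark of the node defining $s$, which divides its mark $p$. If $Q_s=\Lambda$, there is only one branch. Otherwise choose $\lambda\in\Lambda-Q_s$ and a Coxeter element $w$ of $H(s)^\circ$. Put $x:=(1-w)^{-1}\lambda$ and $\tilde t:=\Exp(x)\in T^w$.

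If the roots of a subsystem are integral on $x$ and $w$ lies in the Weyl group of that subsystem, then $x-wx$ lies in its coroot lattice. Since $\lambda\notin Q_s$, this shows that $\tilde t$ is not central. By Steinberg's theorem $w$ lies in the Weyl group of $\Phi_t$, so it also shows that $\lambda\in Q_t$. As $Q_s$ has prime index, $Q_s+Q_t=\Lambda$.

This equality persists when $t$ is replaced by a power of prime order. Apply Proposition \ref{toral}(3) with $\psi(\Gamma)=\langle w\rangle$. It shows that any fixed branch of type $(t,1)$ meets all the branches of type $(s,1)$.
\end{proof}

Representations into the normalizer of $T$ will connect most of the different classes of $s$. For the others we use the fixed points of a Chevalley involution.

\begin{lemma}\label{chev}
Let $\Gt$ have type $B_n$ ($n\geq3$), $G_2$, $F_4$, $E_7$ or $E_8$, and let $\theta\in\Gb$ be a lift of $-1\in W$, which is an involution. Let $s\in\Tb$ be of kind (I) with $|\Lambda/Q_s|$ odd. There is a connected semisimple subgroup $L\supset Z$ of $\Gt$ which is fixed pointwise by $s$ and $\theta$, and which fixes no non-zero vector of $\Lie\Gt$.
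\end{lemma}

\begin{proof}
The involution $\theta$ preserves $H(s)^\circ$. It lifts to the simply connected cover $H'$ of this group and inverts the maximal torus $T'$ above $T$. Its fixed subgroup $L'$ is reductive, is connected by Steinberg's theorem, and contains the $2$-torsion $T'[2]$. Let $L$ be the image of $L'$. The cover has odd degree, so $T'[2]$ maps onto $T[2]$, which contains $Z$.

By the Cartan--Helgason theorem (\cite{Hel}, Chapter V, Theorem 4.1), an irreducible $H'$-module with a non-zero $L'$-fixed vector has a highest weight which is trivial on $T'[2]$. Since $H(s)^\circ$ is semisimple of maximal rank, $\Lie\Gt$ has no trivial $H'$-submodule. So the highest weights of its constituents are roots of $\Gt$. In the listed types, every root pairs to an odd number with some coroot, so no root is trivial on $T[2]$. Hence $L$ fixes no non-zero vector. In particular its center is finite.
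\end{proof}

\begin{proposition}\label{core}
Let $\Gt$ be simple and not of type $A$. Then $\mathcal S_z^0$ is non-empty and connected.
\end{proposition}

\begin{proof}
Elements of kind (I) exist, so the set is non-empty. Say that two classes of kind (I) are \textit{linked} if some irreducible $z$-twisted representation commutes with a lift of an element of each. By Lemma \ref{selflink}, it suffices to join all the classes by chains of links. By Proposition \ref{toral}, two classes are linked when they have lifts in a group $T^w$ with $\mathfrak t^w=0$.

(a) If $-1\in W$, take $w=-1$. This links all the classes which have a lift of order $2$. It settles type $C_n$, and it links the classes of order $2$ in $G_2$, $F_4$ and $E_8$.

(b) Consider $s_k$ in type $D_n$, or in type $B_n$ with $k<n$. Let $w$ be the product of the negative cycles on
$$\{1\},\quad\{2,\dots,k\},\quad\{k+1\},\quad\{k+2,\dots,n\}.$$
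The last block can be empty only in type $B$, and is then omitted. By (\ref{neg}), $w$ fixes $\tilde s_k$ and $\tilde s_{\{1,k+1\}}$. So $s_k$ is linked to $s_2$. This settles type $D_n$.

(c) In type $E_7$, let $\Phi_s=A_7$ and let $w$ be a Coxeter element of $A_7$. The group $T^w$ has order $8$ and contains $\tilde s$, which has order $4$ and generates $Z(H(s)^\circ)$. Suppose that $T^w$ is cyclic, with generator $\tilde t$. Then $\Phi_t$ is a closed subsystem of $A_7$. It has rank $7$, since its Weyl group contains $w$. So $\Phi_t=A_7$ and $\tilde t\in Z(H(s)^\circ)$, which is absurd. Hence $T^w$ contains a non-central involution. Its class is of kind (I) and differs from that of $s$, so it is $D_6A_1$. The two classes of order $2$ are therefore linked.

(d) Let $s$ have odd order in type $G_2$, $F_4$, $E_7$ or $E_8$, or let $s=s_n$ in type $B_n$, where $Q_s=\Lambda$. Lemmas \ref{chev} and \ref{dense} give an irreducible $z$-twisted representation which links $s$ to the involution $\theta$. In type $B_n$, $\theta$ is not conjugate to $s_n$, since their centralizers have dimensions $n^2$ and $n(2n-1)$. Together with (a)--(c), this settles all these types.

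(e) In type $E_6$ there is one class of order $2$ and one of order $3$. The group $\Gt$ contains $SL(3,\C)\times G_2$, with branching rules (see \cite{Dyn})
$$\mathbf{78}=(\mathbf 8,\mathbf 1)\oplus(\mathbf 1,\mathbf{14})\oplus(\mathbf 8,\mathbf 7),\qquad\mathbf{27}=(\overline{\mathbf 6},\mathbf 1)\oplus(\mathbf 3,\mathbf 7).$$
The second rule shows that $Z$ is the center of the factor $SL(3,\C)$. Let $L_0\subset G_2$ be given by Lemma \ref{chev} for the element of order $3$. By the first rule, $SL(3,\C)\times L_0$ fixes no non-zero vector of $\Lie\Gt$. It commutes with elements of $G_2$ of orders $2$ and $3$, which are not central. Lemma \ref{dense} now links the two classes.
\end{proof}

\begin{proposition}\label{attach}
Let $\Gt$ be simple and not of type $A$. Every branch meets $\mathcal S_z^0$, except possibly in case (E2).
\end{proposition}

\begin{proof}
Let the type of the branch be $(s,\kappa)$. If $\kappa=1$, the branch is $X_z$ or lies in $\mathcal S_z^0$. If $\kappa\neq1$ and we are not in case (E1) or (E2), take $\psi$ with $T^\psi\neq Z$ from Proposition \ref{weyl}. By Proposition \ref{toral}(2), the branch contains the class of an element of $\Rep_z(\psi)$, and this element commutes with $T^\psi$.

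In case (E1), $H(s)^\circ=SL(2,\C)^2\subset Sp(4,\C)$ is simply connected. So there is only one branch of type $(s,\kappa)$. Let $\sigma$ be a Zariski dense $z$-twisted representation into $SL(2,\C)$, and put $\rho:=\sigma\oplus\kappa\sigma$. The two summands are irreducible, non-degenerate and not isomorphic. So $\rho$ preserves no non-zero isotropic subspace, and it is irreducible in $Sp(4,\C)$. The involution exchanging the summands is conjugate to $\tilde s$, and its commutator with $\rho$ is $\kappa$. Hence $[\rho]$ lies in the branch. It also lies in $\mathcal S_z^0$, because $\rho$ commutes with $(I_2,-I_2)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmconn}]
Suppose that some factor of $\Gt=\prod G_i$ is not of type $A$. Then
$$\mathcal S_z^0=\bigcup_i\Big(\mathcal S^0_{z_i}\times\prod_{j\neq i}X_{z_j}\Big),$$
where $i$ runs over these factors. By Proposition \ref{core}, the terms are non-empty and connected. Any two of them meet, so $\mathcal S_z^0$ is connected.

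Let $Y=\prod Y_i\subset\mathcal S_z$ be a branch with character $\kappa$. By Proposition \ref{attach}, it meets $\mathcal S_z^0$ unless every factor not of type $A$ is in case (E2). In that remaining situation, $\Gamma=\langle a,b\rangle$ and $\kappa$ has order $2$. Define $\kappa'\in\Hom(\Gamma,C)$ by $\kappa'(a)=\kappa(b)$ and $\kappa'(b)=1$. It has order $2$ and cyclic image, so all the branches with character $\kappa'$ meet $\mathcal S_z^0$. It suffices to show that $Y$ meets one of them, and we check this in each factor.

In a factor of type $A$, $Y_i=\Fix(\kappa_i)$ meets $\Fix(\kappa_i')$ by Lemma \ref{interA}. In a factor of type $D_4$, the diagram automorphisms permute the ordered bases of the center transitively. So we may assume that $\kappa_i=\kappa_{s_2}\circ\psi$, where $\psi(a)=u'$ and $\psi(b)=v$ are as in the proof of Proposition \ref{weyl}. The element $t=s_{\{1,3\}}$ is fixed by $\psi$, with $\kappa_t(u')=\zeta=\kappa_i(b)$ and $\kappa_t(v)=1$. Thus $\kappa_t\circ\psi=\kappa_i'$. By Proposition \ref{toral}(2), $Y_i$ meets a branch of type $(t,\kappa_i')$.

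Therefore $\mathcal S_z$ is connected, and so is $\Sing(\Gamma,G)_z$.
\end{proof}

\appendix
\section{Twisted commutator equations}

We prove here the irreducibility statement used in Proposition \ref{torsor}. The method of counting points is the one used by Liebeck and Shalev \cite{LS2} for connected groups. We need the following case of \cite{LS1}, Theorem 1.1: if $N_q$ is a finite quasisimple group of fixed Lie type over the field with $q$ elements, then
\begin{equation}\label{zeta}
\sum_{\tau\neq1}(\dim\tau)^{-2}\longrightarrow0\quad\text{as }q\to\infty,
\end{equation}
where $\tau$ runs over the non-trivial irreducible representations of $N_q$. The same then holds for a product of a fixed number of such groups.

\begin{lemma}\label{pointcount}
Let $\pi_1(\Sigma_g)$, $g\geq2$, act on a simply connected semisimple group $H'$, with abelian image in $\mathrm{Out}(H')$. For every $c\in Z(H')$, the variety $\{v\in Z^1(\F,H')\mid v(R)=c\}$ is non-empty and irreducible.
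\end{lemma}

\begin{proof}
Fix a pinning of $H'$. Up to inner automorphisms, the generators $a_i,b_i$ act as pinned automorphisms $\alpha_i,\beta_i$, which generate a finite abelian group $E$. The action is therefore induced by some $\rho_1:\F\to H'\rtimes E$, and $\rho_1(R)\in Z(H')$. Put $c_1:=c\rho_1(R)$. The map $v\mapsto v\rho_1$ identifies our variety with
$$\mathcal V:=\Big\{(x_i,y_i)\in H'^{\,2g}\ \Big|\ \prod_i[x_i\alpha_i,y_i\beta_i]=c_1\Big\}.$$
Using the Chevalley group scheme, we regard $\mathcal V$ as defined over a ring of cyclotomic integers. We count its points over an extension with $q$ elements of a residue field. Let $N$ be the group of points of $H'$ over this field.

For commuting automorphisms $\alpha,\beta$ of $N$, consider the central element
$$K_{\alpha,\beta}:=\sum_{x,y\in N}[x\alpha,y\beta]=\sum_{x,y\in N}x\,\alpha(y)\,\beta(x)^{-1}y^{-1}$$
of $\C[N]$. Let $\tau$ be a unitary irreducible representation of dimension $k$. By Schur's lemma, the sum over $x$ vanishes in $\tau$ unless $\tau\circ\beta=U\tau U^{-1}$ for some unitary $U$. In that case
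$$\tr\tau(K_{\alpha,\beta})=\frac{|N|}k\sum_{y\in N}\tr\big(\tau(\alpha(y))U\big)\,\tr\big(U^{-1}\tau(y)^{-1}\big).$$
The orthogonality relations give $\sum_y|\tr(\tau(y)U)|^2=|N|$. By the Cauchy--Schwarz inequality, $K_{\alpha,\beta}$ acts in $\tau$ by a scalar of modulus at most $|N|^2/k^2$.

The number of points of $\mathcal V$ is the coefficient of $c_1$ in $\prod K_{\alpha_i,\beta_i}$, namely
$$\frac1{|N|}\sum_\tau\dim\tau\cdot\tr\tau\Big(c_1^{-1}\prod_iK_{\alpha_i,\beta_i}\Big).$$
The trivial representation contributes $|N|^{2g-1}$. The others contribute at most $|N|^{2g-1}\sum_{\tau\neq1}(\dim\tau)^{2-2g}$ in modulus. By (\ref{zeta}), the number of points is $(1+o(1))q^D$, where $D=(2g-1)\dim H'$.

By the Lang--Weil estimates, each geometric closed fiber of $\mathcal V$ has dimension $D$ and exactly one irreducible component of that dimension. It is a fiber of a morphism $H'^{\,2g}\to H'$, so all its components have dimension at least $D$. It is therefore non-empty and irreducible. Geometric irreducibility of fibers is a constructible property, so the same holds over $\C$.
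\end{proof}

\begin{thebibliography}{Gue2}

\bibitem[BG]{BG} G. Barajas, O. Garc\'ia-Prada, \textit{A Prym--Narasimhan--Ramanan construction of principal bundle fixed points}, arXiv:2211.12812.

\bibitem[Bon]{Bon} C. Bonnaf\'e, \textit{Quasi-isolated elements in reductive groups}, Comm. Algebra 33 (2005).

\bibitem[Dyn]{Dyn} E. B. Dynkin, \textit{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik 30 (1952).

\bibitem[FW]{FW} E. Frenkel, E. Witten, \textit{Geometric endoscopy and mirror symmetry}, Commun. Number Theory Phys. 2 (2008).

\bibitem[Gue1]{Gue1} C. Gu\'erin, \textit{Bad irreducible subgroups and singular locus for character varieties in $PSL(p,\C)$}, Geom. Dedicata 195 (2018), 23--55.

\bibitem[Gue2]{Gue2} C. Gu\'erin, \textit{Centralizers of irreducible subgroups in the projective linear group}, J. Group Theory 21 (2018), 789--816.

\bibitem[GLR]{GLR} C. Gu\'erin, S. Lawton, D. Ramras, \textit{Bad representations and homotopy of character varieties}, Ann. H. Lebesgue 5 (2022), 93--140.

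\bibitem[Hei]{Hei} J. Heinloth, \textit{Uniformization of $\mathcal G$-bundles}, Math. Ann. 347 (2010).

\bibitem[Hel]{Hel} S. Helgason, \textit{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem[JM]{JM} D. Johnson, J. Millson, \textit{Deformation spaces associated to compact hyperbolic manifolds}, in Discrete Groups in Geometry and Analysis, Progr. Math. 67, Birkh\"auser, 1987.

\bibitem[Kur]{Kur} M. Kuranishi, \textit{On everywhere dense imbedding of free groups in Lie groups}, Nagoya Math. J. 2 (1951).

\bibitem[Li]{Li} J. Li, \textit{The space of surface group representations}, Manuscripta Math. 78 (1993).

\bibitem[LS1]{LS1} M. W. Liebeck, A. Shalev, \textit{Character degrees and random walks in finite groups of Lie type}, Proc. London Math. Soc. 90 (2005).

\bibitem[LS2]{LS2} M. W. Liebeck, A. Shalev, \textit{Fuchsian groups, finite simple groups and representation varieties}, Invent. Math. 159 (2005).

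\bibitem[NR]{NR} M. S. Narasimhan, S. Ramanan, \textit{Generalised Prym varieties as fixed points}, J. Indian Math. Soc. 39 (1975).

\bibitem[PW]{PW} S. Pasiencier, H.-C. Wang, \textit{Commutators in a semi-simple Lie group}, Proc. Amer. Math. Soc. 13 (1962).

\bibitem[Shu1]{Shu1} C. Shu, \textit{Singularities of character varieties}, arXiv:2412.03436.

\bibitem[Shu2]{Shu2} C. Shu, \textit{The most singular loci of twisted character varieties}, arXiv:2611.01528.

\bibitem[Sik]{Sik} A. S. Sikora, \textit{Character varieties}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem[Ste]{Ste} R. Steinberg, \textit{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\end{thebibliography}

\end{document}
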